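# Lipschitz stability for piecewise constant anisotropic elasticity across Lipschitz interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the local static Dirichlet-to-Neumann map determines a piecewise constant, fully anisotropic elasticity tensor in three dimensions with Lipschitz stability. The interfaces need only be Lipschitz. It suffices that each cell be accessible through interface portions having two non-parallel tangent planes. For isotropic tensors, and for an explicit generic class of anisotropic tensors, no condition on the shape of the interfaces is needed. The constant depends only on a priori data. The main step is a rigidity theorem: the surface impedances of any two non-parallel planes determine all 21 elastic constants, and the same holds for the linearized problem.

## 1. Introduction

### 1.1. Previous results

Following the work of Alessandrini and Vessella [3] on conductivities, Beretta, Francini and Vessella [6] proved Lipschitz stability for piecewise constant *isotropic* tensors on a known partition whose interfaces contain flat portions. Beretta, Francini, Morassi, Rosset and Vessella [5] replaced flat portions by $C^{1,\alpha}$ portions. The Lipschitz estimate of Eberle, Harrach, Meftahi and Rezgui [12] covers other finite-dimensional isotropic classes, but requires a Lipschitz shear modulus and ordered pairs of coefficients.

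For *anisotropic* piecewise constant tensors, Cârstea, Honda and Nakamura [10] proved uniqueness when the measured boundary and the successive interfaces are curved, meaning that their normals contain a nonconstant continuous curve. This excludes polyhedral cells. Under the same hypothesis, Cârstea [9] recently obtained Hölder stability for a fixed partition, with an unspecified exponent. To my knowledge, [5] and [9] are the best stability results for this problem.

For the elastic *wave* equation, Ilmavirta, Salo, Schlüter and Windisch [13] proved boundary determination for generic pairs of anisotropic media. Our data are static.

### 1.2. Setting

A *tensor* is a self-adjoint linear map on real symmetric $3\times3$ matrices, and $|C|$ is its operator norm. We let tensors annihilate skew matrices, so $C\nabla u=C\varepsilon(u)$, where $\varepsilon(u)$ is the symmetric gradient. Invertibility and positivity always refer to symmetric matrices. Let $\mathcal T^+$ be the cone of positive definite tensors, and let $\mathcal T_\kappa=\{C:\kappa\le C\le\kappa^{-1}\}$ for $0<\kappa\le1$. The products $a\cdot b$ and $A:B$ are complex bilinear, and $a\odot b=\frac12(a\otimes b+b\otimes a)$.

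**The data.** Let $\dot H^1\subset L^6$ be the completion of $C_c^\infty(\mathbb R^3;\mathbb R^3)$ in the norm $\|\nabla u\|_{L^2}$. Korn's inequality $\|\nabla u\|^2\le2\|\varepsilon(u)\|^2$ holds on this space. Let $\dot H^1_0(U)$ be the closure of $C_c^\infty(U)$ in $\dot H^1$.

Let $\Omega\subset\mathbb R^3$ be open, let $\Sigma\subset\partial\Omega$ be relatively open, and put
$$\mathcal V=\dot H^1_0\big(\mathbb R^3\setminus(\partial\Omega\setminus\Sigma)\big).$$
Let the *cells* $D_1,\dots,D_N$ be disjoint open subsets covering $\Omega$ up to a null set, and let $C=\sum_jC_j\chi_{D_j}$ with $C_j\in\mathcal T^+$. For $f\in\mathcal V$, let $u_f\in f+\dot H^1_0(\Omega)$ solve $\operatorname{div}(C\nabla u_f)=0$ in $\Omega$. The local Dirichlet-to-Neumann map is the symmetric form
$$\Lambda_C(f,g)=\int_\Omega C\nabla u_f:\nabla g,\qquad f,g\in\mathcal V.$$
We write $\|\cdot\|$ for the norm of bilinear forms on $\mathcal V$. It is invariant under dilations of the configuration.

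**The geometry.** Put $D_0=\mathbb R^3\setminus\overline\Omega$, and fix $r_0,L,M>0$. A *patch* is given, in some orthonormal coordinates, by the cylinder $Q=\{|x'|<r_0,\ |x_3|<Lr_0\}$ and an $L$-Lipschitz function $\varphi$ on $\{|x'|<r_0\}$ with $\varphi(0)=0$. Its halves are $Q^\pm=\{x\in Q:\pm(x_3-\varphi(x'))>0\}$. Its *base points* are $(0,0,\pm Lr_0/2)$.

A patch is an *entrance* to $D_j$ if
$$Q^-\subset D_j,\qquad Q^+\subset D_i\ \text{ for some }0\le i<j,\qquad Q\cap\partial\Omega\subset\Sigma.$$

> **(G)** For each $j\ge1$, two entrances to $D_j$ are chosen; they may coincide. All their base points lie in one ball of radius $Mr_0$. Any two base points in the same cell $D_j$, $j\ge1$, are joined by a path of length at most $Mr_0$ whose $r_0/M$-neighbourhood lies in $D_j$.

Any fixed partition into connected cells, each having an entrance, satisfies (G) for some $M$. If $\Sigma_{j,1},\Sigma_{j,2}$ are the graphs of the two entrances to $D_j$, set
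$$\vartheta_j=\frac1{r_0}\min_{|\nu|=1}\Big(\operatorname*{osc}_{x\in\Sigma_{j,1}}x\cdot\nu+\operatorname*{osc}_{x\in\Sigma_{j,2}}x\cdot\nu\Big).$$
Thus $\vartheta_j>0$ unless both graphs are flat and parallel. One non-flat graph suffices, and so do two non-parallel flat faces.

**The generic class.** Define the acoustic matrix by $A_C(\zeta)a=C(a\odot\zeta)\zeta$, and put $P_C(\zeta)=\det A_C(\zeta)$, a form of degree six. Let $\mathcal G$ consist of those $C\in\mathcal T^+$ for which $P_C$ is irreducible over $\mathbb C$ and does not restrict to a perfect square on any line of $\mathbb{CP}^2$. Proposition 7 shows that $\mathcal G$ is open, dense and of full measure in $\mathcal T^+$.

### 1.3. The main theorem

**Theorem 1.** *Fix $\kappa,\theta,L,M>0$, an integer $N$, and a compact, possibly empty, set $\mathcal K\subset\mathcal G$. There is a constant $K$, depending only on these data, with the following property. Assume (G), and let $C=\sum C_j\chi_{D_j}$ and $\tilde C=\sum\tilde C_j\chi_{D_j}$ with $C_j,\tilde C_j\in\mathcal T_\kappa$. Suppose that for each $j$ at least one of the following holds:*

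- *(a) $\vartheta_j\ge\theta$;*
- *(b) $C_j$ and $\tilde C_j$ are isotropic;*
- *(c) $C_j\in\mathcal K$.*

*Then*
$$\max_j|C_j-\tilde C_j|\le K\,\|\Lambda_C-\Lambda_{\tilde C}\|.$$

This is new in three ways.

1. Alternative (a) improves the Hölder estimate of [9] to a Lipschitz estimate, uniformly in the partition. It also replaces curvature by two non-parallel normals. For piecewise flat interfaces, even uniqueness appears to be new.
2. Alternative (b) contains the main theorem of [5] and removes its $C^{1,\alpha}$ hypothesis.
3. Alternative (c) applies, for example, to every tetrahedral mesh, with measurements on any open part of one boundary face. No genericity is required of $\tilde C$.

To check the second claim, recall that in [5] the body and the cells are of Lipschitz class with constants $r_0,L$, and $|D_j|\le Ar_0^3$. Number the cells by the length of the shortest chain reaching them. Each cell then has an entrance. For $h\le c(L)r_0$, the set $\{x\in D_j:\operatorname{dist}(x,\partial D_j)>h\}$ is connected [2, Proposition 5.5] and contains the base points lying in $D_j$. Polygonal paths through a maximal $h/4$-separated subset give (G), with $M=M(L,A,N)$. Finally, the trace and Sobolev inequalities bound our norm by a constant depending on $L,A,N$ times the norm $r_0\|\cdot\|_\star$ used in [5].

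Proposition 8 shows that Theorem 1 is false if none of (a)–(c) is assumed. The constant $K$ is obtained by compactness and is not explicit.

**Sources of the method.** We use the Stroh and Barnett–Lothe formalism (see [15]) and Backus's variables for layered media [4]. The link between impedance and fundamental solution is also used in [10]. Irreducibility arguments for elasticity appear in [11], and a dynamic analogue of identity (7) below appears in [13]. The cell-by-cell induction comes from [3]. Treating differences and derivatives together is in the spirit of [7], and pointwise recovery on Lipschitz boundaries is in the spirit of [8].

## 2. The surface impedance

### 2.1. Definition and the rigidity theorem

In Sections 2–4, tensors are constant. Fix $C\in\mathcal T^+$ and a unit vector $n$. Choose coordinates with $n=(0,0,1)$, put $W=n^\perp$, and write $a'$ for the tangential part of a vector $a$.

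For $\xi\in W\setminus\{0\}$, let $Ta=C(a\odot n)n$ and $Ra=C(a\odot\xi)n$. The matrix $T$ is positive definite. A field $u=e^{i\xi\cdot x}U(x_3)$ has traction $(C\nabla u)n=e^{i\xi\cdot x}(T\dot U+iRU)$. It solves $\operatorname{div}(C\nabla u)=0$ exactly when $w=(U,-i(T\dot U+iRU))$ solves $\dot w=i\mathsf Nw$, where
$$\mathsf N=\begin{pmatrix}-T^{-1}R&T^{-1}\\ R^{\top}T^{-1}R-A_C(\xi)&-R^{\top}T^{-1}\end{pmatrix},\qquad \det(p-\mathsf N)=\frac{P_C(\xi+pn)}{\det T}.\tag{1}$$
The matrix $\mathsf N$ is real and polynomial in $\xi$, and has no real eigenvalue. Hence the solutions decaying as $x_3\to-\infty$ form a three-dimensional space.

For such a solution $u$ and any smooth exponentially decaying field $v$ with the same tangential frequency, integration by parts gives
$$\int_{-\infty}^0C\nabla u:\overline{\nabla v}\,dx_3=(C\nabla u)n\cdot\bar v\,\big|_{x=0}.\tag{2}$$
Taking $v=u$ shows that $u(0)=0$ forces $u=0$. So for each $a\in\mathbb C^3$ there is a unique decaying solution $u_{\xi,a}$ with $u_{\xi,a}(0)=a$. The *surface impedance* is defined by
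$$Z^n_C(\xi)a=(C\nabla u_{\xi,a})(0)\,n.$$
By (2) it is Hermitian and positive definite. It is smooth in $(C,\xi)$, because the spectral projections of $\mathsf N$ for the two half-planes are, and it is positively homogeneous of degree one in $\xi$. Complex conjugation and the substitution $x\mapsto-x$ give
$$Z^n_C(-\xi)=Z^{-n}_C(\xi)=\overline{Z^n_C(\xi)}.\tag{3}$$

We treat differences and derivatives together. Let $C,\tilde C\in\mathcal T^+$, and let $H$ be a tensor with
$$C-\tilde C=tH,\qquad t\ge0.$$
For a smooth function $\Phi$ on $\mathcal T^+$, put $\delta\Phi=(\Phi(C)-\Phi(\tilde C))/t$ if $t>0$, and $\delta\Phi=d\Phi_C[H]$ if $t=0$. Objects built from $\tilde C$ carry a tilde. Call $H$ *invisible from $n$* if $\delta Z^n(\xi)=0$ for all $\xi\in n^\perp\setminus\{0\}$. In either case this implies $Z_C^n=Z^n_{\tilde C}$.

**Theorem 2.** *We have $H=0$ in each of the following cases:*

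- *(a) $H$ is invisible from two non-parallel directions;*
- *(b) $H$ is invisible from one direction, and $C$ and $H$ are isotropic;*
- *(c) $H$ is invisible from one direction, and $C\in\mathcal G$.*

Applying (2) to both $C$ and $\tilde C$, and passing to the limit for the case $t=0$, we obtain
$$\bar b\cdot\delta Z^n(\xi)a=\int_{-\infty}^0H\nabla u_{\xi,a}:\overline{\nabla\tilde u_{\xi,b}}\,dx_3.\tag{4}$$

### 2.2. A complex structure and a winding number

Write $Z=Z^n_C(\xi)=X+iY$, with $X$ real symmetric positive definite and $Y$ real skew. The space
$$E_\xi=\{(a,-iZa):a\in\mathbb C^3\}$$
is $\mathsf N$-invariant, and $\mathbb C^6=E_\xi\oplus\overline{E_\xi}$. Let $J=J_\xi$ equal $i$ on $E_\xi$ and $-i$ on $\overline{E_\xi}$. Up to sign conventions this is the Barnett–Lothe matrix. It is real, commutes with $\mathsf N$, and satisfies $J^2=-I$. Explicitly,
$$J(a,b)=\big(X^{-1}(Ya-b),\ Xa+YX^{-1}(Ya-b)\big).\tag{5}$$

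For $w_k=(a_k,b_k)$, define the nondegenerate forms
$$\langle w_1,w_2\rangle=a_1\cdot b_2+a_2\cdot b_1,\qquad \omega(w_1,w_2)=a_1\cdot b_2-a_2\cdot b_1.$$
We use two facts.

- $J$ is symmetric with respect to every real symmetric bilinear form that vanishes on $E_\xi\times\overline{E_\xi}$. Since $Z$ is Hermitian, this applies to $\langle\cdot,\cdot\rangle$.
- $\omega(w,Jw)>0$ for real $w\ne0$. Indeed, $w=\operatorname{Re}(a,-iZa)$ for some $a\neq0$, and then $\omega(w,Jw)=\bar a\cdot Za$.

Put $w_0=(n,0)$ and write $Jw_0=(s,g)$, so that $s=s(\xi)=X^{-1}Yn$. The two facts give
$$n\cdot g=\omega(w_0,Jw_0)>0,\qquad 2s\cdot g=\langle Jw_0,Jw_0\rangle=-\langle w_0,w_0\rangle=0.\tag{6}$$

**Lemma 3.** *The vector $s'(\xi)$ is never a nonpositive multiple of $\xi$. Consequently, on the unit circle of $W$, the map $s'$ has no zero and has winding number one.*

*Proof.* Let $u=u_{\xi,n}=e^{i\xi\cdot x}U(x_3)$, and let $\mathcal E$ be the value of $C\nabla u:\overline{\nabla u}$ at $0$. It is positive, because the traction $Zn$ is nonzero. By (2) and translation,
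$$\int_{-\infty}^\tau C\nabla u:\overline{\nabla u}\,dx_3=\overline{U(\tau)}\cdot ZU(\tau).$$
Differentiating at $\tau=0$ gives $\mathcal E=2\operatorname{Re}\big(\overline{\dot U(0)}\cdot Zn\big)$.

On the other hand, $\varepsilon(u)(0)=n\odot(i\xi+\dot U(0))$, so $\mathcal E=Zn\cdot\big(-i\xi+\overline{\dot U(0)}\big)$. Taking real parts yields $\xi\cdot Yn=\mathcal E/2>0$.

If $s=\gamma\xi+\alpha n$, then $n\cdot Yn=0$ gives
$$\gamma\,\xi\cdot Yn=s\cdot Yn=Yn\cdot X^{-1}Yn>0.$$
Thus $\gamma>0$. It follows that the linear homotopy from $s'(\xi)$ to $\xi$ avoids zero. ∎

Let $V$ be the six-dimensional space of pairs $(\eta,b)$, where $\eta$ is a real symmetric matrix on $W$ and $b\in\mathbb R^3$. Define
$$\pi_\xi:\mathbb R^6\to V,\qquad \pi_\xi(a,b)=(\xi\odot a',b).$$
Its kernel is $\mathbb Rw_0$. With $\ell=n\times\xi$, its range is the hyperplane $V_\xi=\{(\eta,b):\ell\cdot\eta\ell=0\}$. Put
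$$y(\xi)=\pi_\xi Jw_0=(\xi\odot s',g).$$

**Lemma 4.**

*(i) The vectors $y(\xi)$, $|\xi|=1$, span a space of dimension at least three.*

*(ii) There is no $d\in\mathbb R^3$ such that $\mathbb Rd\times W$ contains a nonzero $J_\xi$-invariant subspace for a dense set of unit vectors $\xi\in W$.*

*Proof.* (i) Let $\chi(\eta,b)=\eta_{11}-\eta_{22}+2i\eta_{12}$. Then
$$\chi(y(\xi))=(\xi_1+i\xi_2)(s_1+is_2)$$
has winding number two. By (6), so does $\chi(y/(n\cdot g))$. The last coordinate of $y/(n\cdot g)$ equals one. If the span had dimension at most two, this loop would lie in an affine line, and so would its image under $\chi$. The winding number would then be zero.

(ii) A nonzero invariant subspace has dimension at least two. If it lies in $\mathbb Rd\times W$, it therefore contains some $(0,v)$ with $v\in W$ and $|v|=1$. By (5), $J(0,v)=-(X^{-1}v,YX^{-1}v)$. This lies in $\mathbb Rd\times W$, so
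$$X^{-1}v\in\mathbb Rd,\qquad v\cdot s'=-n\cdot YX^{-1}v=0.$$
By compactness, a unit vector $v\in W$ with these two properties exists for every unit $\xi$. By Lemma 3 we may choose $\xi$ with $d'\in\mathbb Rs'(\xi)$. Then $v\cdot d=0$, and hence $v\cdot X^{-1}v=0$. This contradicts the positivity of $X$. ∎

## 3. Tensors invisible from one direction

**Proposition 5.** *Suppose that $H\ne0$ is invisible from $n$. Then $H$ is invertible. Moreover, for each $\xi\in W\setminus\{0\}$, with $\ell=n\times\xi$, there is a real number $c(\xi)\ne0$ such that*
$$y(\xi)=c(\xi)\,B_CH^{-1}(\ell\otimes\ell).$$
*Here $B_C\varepsilon=(\varepsilon',(C\varepsilon)n)\in V$, where $\varepsilon'$ is the upper left $2\times2$ block of the symmetric matrix $\varepsilon$. In particular,*
$$H^{-1}(\ell\otimes\ell):(\ell\otimes\ell)=0\qquad\text{for all }\ell\perp n.$$

*Proof.* **Step 1: a symmetric form on $V$.** Translates of decaying solutions are decaying solutions. So the integral in (4) still vanishes when its upper limit is any real number. Differentiating gives
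$$H\varepsilon(u_{\xi,a})(0):\overline{\varepsilon(\tilde u_{\xi,b})(0)}=0\qquad(a,b\in\mathbb C^3).\tag{7}$$

Since $B_C(d\odot n)=(0,Td)$, the map $B_C$ is an isomorphism. Define a bilinear form $h$ on $V$ by
$$h(B_C\varepsilon_1,B_{\tilde C}\varepsilon_2)=H\varepsilon_1:\varepsilon_2.$$
It has the same rank as $H$. The identity $B_C\varepsilon=B_{\tilde C}\big(\varepsilon+t\,n\odot\tilde T^{-1}(H\varepsilon)n\big)$ gives
$$h(B_C\varepsilon_1,B_C\varepsilon_2)=H\varepsilon_1:\varepsilon_2+t\,(H\varepsilon_1)n\cdot\tilde T^{-1}(H\varepsilon_2)n.$$
Thus $h$ is symmetric.

Because $Z=\tilde Z$, we have
$$B_C\,\varepsilon(u_{\xi,a})(0)=B_{\tilde C}\,\varepsilon(\tilde u_{\xi,a})(0)=i\pi_\xi(a,-iZa).$$
Hence (7) says that $h_\xi=h(\pi_\xi\,\cdot,\pi_\xi\,\cdot)$ vanishes on $E_\xi\times\overline{E_\xi}$. So $J$ is $h_\xi$-symmetric, and the radical $\mathcal R_\xi\subset\mathbb R^6$ of $h_\xi$ is $J$-invariant. In particular, $\mathcal R_\xi$ has even dimension. It contains $w_0$, and therefore also $Jw_0$.

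Let $\mathcal M_\xi$ be the orthogonal space of $\mathcal R_\xi$ with respect to $\langle\cdot,\cdot\rangle$. It is $J$-invariant. It lies in $\mathbb R^3\times W$, because $w_0\in\mathcal R_\xi$. A nonzero quadratic form vanishes on at most two hyperplanes, so $\mathcal M_\xi\neq0$ for all but finitely many unit $\xi$.

**Step 2: $h$ is nondegenerate.** Suppose that the radical $\mathcal R\subset V$ of $h$ is nonzero.

*Case 1: $\mathcal R\subset\{0\}\times\mathbb R^3$.* Then $\mathcal R_\xi$ contains $w_0$, $Jw_0$ and some $(0,b)\neq0$. These are independent, because $s'\ne0$. By parity, $\dim\mathcal R_\xi\ge4$. So $h$ has rank at most two on $V_\xi$.

Restriction to a hyperplane lowers the rank by at most two, and hence $\dim\mathcal R\ge2$. Thus $\mathcal R\supset\{0\}\times d^\perp$ for some $d\ne0$. This gives $\mathcal M_\xi\subset\mathbb Rd\times W$ for every $\xi$, contrary to Lemma 4(ii).

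*Case 2: $\mathcal R$ contains some $(\eta,b)$ with $\eta\ne0$.* For all but finitely many unit $\xi$ we then have $\mathcal R+V_\xi=V$. For these $\xi$,
$$\mathcal R_\xi=\pi_\xi^{-1}(\mathcal R),\qquad \dim\mathcal R_\xi=\dim\mathcal R.$$
So $\dim\mathcal R$ is even. Also $y(\xi)\in\mathcal R$, and by continuity this holds for all unit $\xi$. Lemma 4(i) and $h\ne0$ now force $\dim\mathcal R=4$.

Write $\mathcal R$ as the solution set of two equations $\tau_k:\eta+d_k\cdot b=0$, $k=1,2$, with $\tau_k$ symmetric on $W$. Since
$$\tau_k:(\xi\odot a')+d_k\cdot b=\langle(d_k,\tau_k\xi),(a,b)\rangle,$$
we have, for all but finitely many unit $\xi$,
$$\mathcal M_\xi=\operatorname{span}\{(d_1,\tau_1\xi),\ (d_2,\tau_2\xi)\}.$$
By Lemma 4(ii), $d_1$ and $d_2$ are independent. The span on the right is therefore a plane for *every* unit $\xi$, and it is $J_\xi$-invariant by continuity. As $\omega(w,Jw)>0$, the form $\omega$ does not vanish on this plane. Hence
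$$d_1\cdot\tau_2\xi-d_2\cdot\tau_1\xi\ne0\qquad\text{for every unit }\xi\in W.$$
This is impossible for a linear function of $\xi$.

So $h$ is nondegenerate and $H$ is invertible.

**Step 3: the formula for $y$.** Since $Jw_0\in\mathcal R_\xi$, we have $h(y(\xi),V_\xi)=0$. Thus $HB_C^{-1}y(\xi)$ is orthogonal to $B_{\tilde C}^{-1}V_\xi=(\ell\otimes\ell)^\perp$, and so equals $c(\xi)\,\ell\otimes\ell$. We have $c(\xi)\neq0$ because $y(\xi)\ne0$. The last assertion follows from $y(\xi)\in V_\xi$. ∎

## 4. Proof of Theorem 2

### 4.1. Two directions

The fundamental solution of $-\operatorname{div}(C\nabla\,\cdot)$, whose Fourier transform is $A_C^{-1}$, is given by the classical formula (see [15])
$$\Gamma_C(x)=\frac1{8\pi^2|x|}\int_{\{|\zeta|=1,\ \zeta\perp x\}}A_C(\zeta)^{-1}\,ds(\zeta).$$
It is positive definite, homogeneous of degree $-1$, and smooth in $(C,x)$ for $x\ne0$.

**Lemma 6.** *Suppose that $H$ is invisible from $n$, and let $v_C=\Gamma_Ca$ with $a\in\mathbb R^3$. Then $\delta v=0$ and $\delta(C\nabla v_C)\,n=0$ on $n^\perp\setminus\{0\}$.*

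*Proof.* The Fourier transform of $v_C$ in the tangential variables is
$$\hat v(\xi,x_3)=\frac1{2\pi}\int_{\mathbb R}e^{ipx_3}A_C(\xi+pn)^{-1}a\,dp.$$
It is continuous in $x_3$ and gives a decaying solution on each side of $x_3=0$. The traction from below minus the traction from above equals $a$. By (3), $(Z+\bar Z)\hat v(\xi,0)=a$.

For $x_3<0$, the function $\hat v$ is $O(|\xi|^{-1})$ and its traction is bounded, uniformly in $x_3$. Let $x_3\uparrow0$. On $W\setminus\{0\}$, the fields $v_C$ and $(C\nabla v_C)n$ then agree with the inverse Fourier transforms of
$$(Z+\bar Z)^{-1}a\qquad\text{and}\qquad Z(Z+\bar Z)^{-1}a.$$
These functions and their derivatives in $C$ are homogeneous in $\xi$ of degrees $-1$ and $0$ respectively, hence locally integrable on $W$. After pairing with a test function supported in $W\setminus\{0\}$, we may apply $\delta$ under the integral sign. The result is zero, because $\delta Z=0$. ∎

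*Proof of Theorem 2(a).* Let $H\ne0$ be invisible from non-parallel directions $n_1,n_2$. Choose a unit vector $\ell$ orthogonal to both, and put $v_C=\Gamma_C\ell$.

By Lemma 6, $\delta v$ vanishes on both punctured planes $n_k^\perp\setminus\{0\}$. Hence $\nabla\delta v=0$ at the point $x=\ell$. Let $\varepsilon_0=\varepsilon(v_C)(\ell)$. From
$$\delta(C\nabla v_C)=H\nabla v_C+\tilde C\nabla\delta v$$
and Lemma 6, we get $(H\varepsilon_0)n_1=(H\varepsilon_0)n_2=0$. So the symmetric matrix $H\varepsilon_0$ is a multiple of $\ell\otimes\ell$.

Proposition 5 now gives $\ell\cdot\varepsilon_0\ell=0$. But Euler's identity for homogeneous functions gives
$$\ell\cdot\varepsilon_0\ell=-\ell\cdot\Gamma_C(\ell)\ell<0.$$
This is a contradiction. ∎

### 4.2. Isotropic tensors

*Proof of Theorem 2(b).* Write $H\varepsilon=\lambda(\operatorname{tr}\varepsilon)I+2\mu\varepsilon$. For $|\xi|=1$, the field $(n\times\xi)e^{i\xi\cdot x+x_3}$ is harmonic and divergence free. So it is a decaying solution for both $C$ and $\tilde C$. Inserting it in (4) gives $\mu=0$. Then $H$ is not invertible, and Proposition 5 gives $H=0$. ∎

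### 4.3. Generic tensors

*Proof of Theorem 2(c).* Suppose that $H\ne0$ is invisible from $n$ and that $P_C$ is irreducible. We find a line on which $P_C$ is a square.

Take $\xi=(1,z,0)$ with $z\in\mathbb R$. By Proposition 5, $(\xi\odot s',g)/c$ is polynomial in $z$. So $s'/c$ and $g/c$ are polynomial, and (6) shows that $s_3/c$ is rational. Thus
$$Jw_0=c\,w_1(z),$$
where $w_1$ is a vector of rational functions.

The polynomial $f(z,p)=P_C(1,z,p)$ is irreducible. It has degree six in $p$, with constant leading coefficient $\det T$. By (1) and Gauss's lemma,
$$\mathbb L=\mathbb C(z)[\mathsf N]\cong\mathbb C(z)[p]/(f)$$
is a field of degree six over $\mathbb C(z)$. It is the function field of the curve $f=0$. The space $\mathbb C(z)^6$ is one-dimensional over $\mathbb L$. Hence $w_0$ is a cyclic vector for $\mathsf N$, and $w_1=rw_0$ for some $r\in\mathbb L$.

For all but finitely many real $z$, the matrix $r(z)$ is defined and $w_0$ is cyclic for $\mathsf N(z)$. The matrix $J-c\,r(z)$ commutes with $\mathsf N(z)$ and annihilates $w_0$, so it is zero. Therefore $r(z)^2=-c^{-2}I$ is scalar for infinitely many $z$. It follows that $r^2=q$ for some nonzero $q\in\mathbb C(z)$.

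The real matrix $J$ is not scalar, since $J^2=-I$. So $r\notin\mathbb C(z)$. As $\mathbb L$ is a field, $q$ is not a square in $\mathbb C(z)$. Hence $q$ has odd order at some $z_0\in\mathbb C$.

On each branch $\beta$ of the curve above $z_0$,
$$2\operatorname{ord}_\beta r=\operatorname{ord}_{z_0}q\cdot\operatorname{ord}_\beta(z-z_0),$$
so $\operatorname{ord}_\beta(z-z_0)$ is even. The multiplicity of a root $p_0$ of $f(z_0,\cdot)$ is the sum of these orders over the branches through $(z_0,p_0)$. All these multiplicities are therefore even. As $f(z_0,\cdot)$ has degree six, $P_C$ is a square on the line $\zeta_2=z_0\zeta_1$. Thus $C\notin\mathcal G$. ∎

## 5. Proof of Theorem 1

By scaling and translation, assume that $r_0=1$ and that all base points lie in the ball of radius $M$ about the origin.

### Step 1. Solution operators

Let $t=\max_j|C_j-\tilde C_j|>0$. Extend $C$ and $\tilde C$ by the identity tensor outside $\Omega$, and put $H=(C-\tilde C)/t$. Let $H_j$ be its value on $D_j$, so that $H_0=0$.

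Let $\mathcal L=L^2(\mathbb R^3;\mathbb R^{3\times3})$. For $F\in\mathcal L$, define $GF\in\mathcal V$ by
$$\int C\nabla GF:\nabla\phi=\int F:\nabla\phi\qquad(\phi\in\mathcal V).$$
Define $\tilde G$ in the same way, and set $S=(\tilde G-G)/t$. For test functions in $\mathcal V$ we have
$$\operatorname{div}(C\nabla GF)=\operatorname{div}F,\qquad \operatorname{div}(\tilde C\nabla SF)=\operatorname{div}(H\nabla GF).\tag{8}$$
In particular, (8) holds in every cell and in every entrance cylinder. By Korn's inequality, the operators $G,S:\mathcal L\to\dot H^1$ have norms at most $2/\kappa$ and $4/\kappa^2$. By symmetry of the tensors,
$$\int\nabla SF_1:F_2=\int\nabla SF_2:F_1.\tag{9}$$

If $F_1,F_2$ are supported in $D_0$, then $u=GF_1$ and $\tilde u=\tilde GF_2$ solve the homogeneous equations in $\Omega$. Testing the second equation in (8) with $\tilde u$ gives
$$\int\nabla SF_1:F_2=\int_\Omega H\nabla u:\nabla\tilde u=t^{-1}(\Lambda_C-\Lambda_{\tilde C})(u,\tilde u).\tag{10}$$

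### Step 2. A limit configuration

Suppose the theorem is false. Then there is a sequence of configurations, indexed by $k$ and with the same a priori data, such that
$$t_k^{-1}\|\Lambda_{C^k}-\Lambda_{\tilde C^k}\|\to0.$$
The domains and partitions may vary with $k$. Pass to a subsequence with the following properties.

- The index of the upper cell of each entrance is independent of $k$. So is the alternative (a), (b) or (c) used for each cell.
- The origins and frames of the patches converge. Their graph functions and the paths in (G) converge uniformly, by the Arzelà–Ascoli theorem.
- The numbers $t_k$ and the tensors $C^k_j,\tilde C^k_j,H^k_j$ converge.
- The operators $G^k,S^k:\mathcal L\to\dot H^1$ converge in the weak operator topology.

Denote the limits by dropping $k$. Then
$$C_j-\tilde C_j=tH_j,\qquad t\ge0,\qquad H_0=0,\qquad\max_j|H_j|=1.$$
The alternatives (a)–(c) persist in the limit. In case (b), $H_j$ is also isotropic.

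For $j\ge0$, let $U_j$ be the union of the limit half-cylinders with index $j$ and, if $j\ge1$, the open $1/M$-neighbourhoods of the limit paths with index $j$. Each compact subset of $U_j$ lies in $D_j^k$ for large $k$. So the sets $U_j$ are disjoint. For $j\ge1$, the set $U_j$ is connected.

Give $C,\tilde C,H$ the values $C_j,\tilde C_j,H_j$ on $U_j$. The coefficients converge boundedly almost everywhere on each $U_j$ and on each limit cylinder, since the graphs are null sets. Hence (8) holds in these open sets for every $F\in\mathcal L$. Identity (9) also passes to the limit, and (10) gives
$$\nabla SF=0\text{ in }U_0\quad\text{whenever }F\text{ has compact support in }U_0.\tag{11}$$

Let $j\ge1$ be the least index with $H_j\ne0$.

### Step 3. Unique continuation

We claim that, for any $F\in\mathcal L$, if $\nabla SF=0$ in $U_0$, then $\nabla SF=0$ in $U_i$ for every $i<j$.

Argue by induction on $i$. Let $Q$ be a limit entrance to cell $i$, and put $w=SF$. Then $H=0$ in $Q$, and $\nabla w=0$ in $Q^+$ by the inductive hypothesis. So $\tilde C\nabla w=\tilde C_i\nabla w$ almost everywhere in $Q$. By (8), $w$ solves the constant coefficient elliptic system
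$$\operatorname{div}(\tilde C_i\nabla w)=0$$
in the connected open set $Q\cup U_i$. It is real analytic there, so $\nabla w=0$ in $U_i$. This proves the claim.

Now let $F$ have compact support in $U_i$, with $i<j$. For every $F_0$ with compact support in $U_0$, the claim and (11) give $\nabla SF_0=0$ in $U_i$. By (9), $\nabla SF=0$ in $U_0$. Applying the claim again, we obtain
$$\nabla SF=0\text{ in }U_i\quad\text{whenever }F\text{ has compact support in }U_i,\ i<j.\tag{12}$$

### Step 4. Blow-up at a tangent plane

Let $Q$ be a limit entrance to cell $j$, with $Q^+\subset U_i$. Take any point at which its graph is differentiable, and let $n$ be the unit normal there pointing towards $Q^+$. We show that $H_j$ is invisible from $n$, relative to $C_j,\tilde C_j$.

Choose coordinates centred at this point with $n=(0,0,1)$, and write $\mathbb R^3_\pm=\{\pm x_3>0\}$. Define
$$(G_\rho F)(x)=\rho^{-1}\,G[F(\cdot/\rho)](\rho x),$$
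and define $S_\rho$ likewise. These operators have the same norms as $G$ and $S$. Along a sequence $\rho\to0$, they converge in the weak operator topology to operators $G_*,S_*$.

By differentiability, the indicator functions of $\rho^{-1}Q^\pm$ converge almost everywhere to those of $\mathbb R^3_\pm$. So $G_*,S_*$ satisfy (8) on all of $\mathbb R^3$, with the coefficients of index $i$ in $\mathbb R^3_+$ and those of index $j$ in $\mathbb R^3_-$. For the rest of this step, $C,\tilde C,H$ denote these two-phase coefficients. By density, all test functions in $\dot H^1$ are allowed.

By (12), $\nabla S_*F=0$ in $\mathbb R^3_+$ when $F$ has compact support in $\mathbb R^3_+$. By density this holds whenever $F=0$ in $\mathbb R^3_-$. Since $S_*F\in L^6$, we then have $S_*F=0$ in $\mathbb R^3_+$.

Let $u,\tilde u\in\dot H^1$ solve the homogeneous systems for $C_j$ and $\tilde C_j$, respectively, in $\mathbb R^3_-$. The functional
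$$\phi\mapsto\int C\nabla u:\nabla\phi$$
vanishes when $\phi=0$ in $\mathbb R^3_+$. So its value is unchanged if $\phi$ is replaced by the even extension of $\phi|_{\mathbb R^3_+}$. It is therefore bounded by a multiple of $\|\nabla\phi\|_{L^2(\mathbb R^3_+)}$. By the Riesz theorem, it equals $\int F:\nabla\phi$ for some $F\in\mathcal L$ vanishing in $\mathbb R^3_-$.

Uniqueness in $\dot H^1$ gives $G_*F=u$. Test the second equation in (8) with $\tilde u$. Since $H_i=0$ and $S_*F$ vanishes in $\mathbb R^3_+$, we get
$$\int_{\mathbb R^3_-}H_j\nabla u:\nabla\tilde u=\int_{\mathbb R^3_-}\tilde C_j\nabla S_*F:\nabla\tilde u=0.\tag{13}$$

By bilinearity, (13) also holds for complex solutions. For $\psi\in C_c^\infty(W\setminus\{0\})$, apply it to the even extensions from $\mathbb R^3_-$ of
$$\int_W\psi(\xi)\,u_{\xi,a}\,d\xi\qquad\text{and}\qquad\overline{\int_W\psi(\xi)\,\tilde u_{\xi,b}\,d\xi}.$$
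Plancherel's theorem and (4) give
$$\int_W|\psi(\xi)|^2\ \bar b\cdot\delta Z^n(\xi)a\,d\xi=0.$$
As $\psi,a,b$ are arbitrary, $H_j$ is invisible from $n$.

### Step 5. Conclusion

By Rademacher's theorem, the entrance graphs are differentiable almost everywhere. In cases (b) and (c), Step 4 and Theorem 2 therefore give $H_j=0$.

In case (a), suppose that all normals at points of differentiability of the two graphs were parallel to one unit vector $\nu$. On each graph, $x\cdot\nu$ would be a Lipschitz function of $x'$ with zero gradient almost everywhere, hence constant. This contradicts $\vartheta_j\ge\theta$. So $H_j$ is invisible from two non-parallel directions, and Theorem 2(a) gives $H_j=0$.

In every case we contradict the choice of $j$. ∎

## 6. Genericity, sharpness and consequences

### 6.1. The size of $\mathcal G$

**Proposition 7.** *The set $\mathcal G$ is open. Let $\mathcal X$ be a linear space of tensors containing all cubic tensors of some fixed orientation. Then $\mathcal G$ contains every positive definite element of $\mathcal X$ outside a proper algebraic subset of $\mathcal X$.*

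In particular, $\mathcal G$ contains almost every positive definite tensor. The same holds within the cubic, tetragonal, trigonal, orthotropic and monoclinic classes.

*Proof.* The reducible complex sextic forms, together with zero, form a Zariski closed set, because multiplication of forms is a morphism of projective varieties. For the same reason, the squares of binary cubics form a closed set. The variety of lines is complete, so the sextics that restrict to a square on some line also form a closed set.

The map $C\mapsto P_C$ is polynomial, and real points are Zariski dense in the complexification of $\mathcal X$. So it suffices to find, for each of the two conditions defining $\mathcal G$, one cubic tensor satisfying it. These tensors need not be positive.

Consider
$$C\varepsilon=2\varepsilon+(m-1)(\operatorname{tr}\varepsilon)I+k\operatorname{diag}(\varepsilon_{11},\varepsilon_{22},\varepsilon_{33}).$$
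With $q=\zeta\cdot\zeta$, its acoustic matrix is
$$A_C(\zeta)=qI+k\operatorname{diag}(\zeta_1^2,\zeta_2^2,\zeta_3^2)+m\,\zeta\otimes\zeta.$$

*Irreducibility.* For $k=2$ and $m=-1$, expansion gives $P_C=2(q^3-2\sigma^2)$, where $\sigma=\zeta_1\zeta_2\zeta_3$. At a singular point with $\sigma\ne0$, the gradient equations give $3q^2\zeta_i^2=2\sigma^2$ for each $i$. Then $\zeta_i^2=q/3$ and $q^3=27\sigma^2$, which contradicts $P_C=0$.

So the singular points satisfy $q=\sigma=0$. There are six such points, and $dq,d\sigma$ are independent at each. They are therefore ordinary cusps, each with a single branch. The curve is reduced, since its singular set is finite. Two distinct components would meet in a point with at least two branches. Hence $P_C$ is irreducible.

*No square restriction.* For $k=-11$ and $m=0$, we have $P_C=q_1q_2q_3$ with $q_i=q-11\zeta_i^2$. These conics are smooth. The common zeros of $q_1$ and $q_2$ are the four points $(\pm1,\pm1,3)$, and similarly for the other pairs. If the product is a square on a line $\alpha\cdot\zeta=0$, one of three cases occurs.

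1. All three restrictions are squares. Then the line is tangent to all three conics, so $\sum_{j\ne i}\alpha_j^2=\alpha_i^2/10$ for each $i$. This forces $\alpha=0$.

2. Exactly one restriction, say that of $q_3$, is a square. Then $q_1$ and $q_2$ have the same two distinct zeros on the line. So the line is $\zeta_1=\pm\zeta_2$, $\zeta_3=\pm3\zeta_1$ or $\zeta_3=\pm3\zeta_2$. The restriction of $q_3$ is respectively $2\zeta_1^2-10\zeta_3^2$, $\zeta_2^2-89\zeta_1^2$ or $\zeta_1^2-89\zeta_2^2$. None of these is a square.

3. No restriction is a square. Then each zero belongs to exactly two of the restrictions, so each pair shares one zero. The line contains points of the forms $(3,\pm1,\pm1)$, $(\pm1,3,\pm1)$ and $(\pm1,\pm1,3)$. These are the rows of a strictly diagonally dominant matrix, so they are not collinear.

All three cases are impossible. ∎

### 6.2. One flat face is not always enough

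Non-uniqueness for the surface impedance goes back to Nakamura and Tanuma [14]. We include a short argument for the form needed here.

**Proposition 8.** *Let $\Omega=D_1=\mathbb R^3_-$ and $\Sigma=\partial\Omega$. Every neighbourhood of an isotropic tensor in $\mathcal T^+$ contains distinct tensors $C,\tilde C$ with $\Lambda_C=\Lambda_{\tilde C}$.*

*Proof.* The transversely isotropic tensors with axis $n=(0,0,1)$ form a five-dimensional space. They are invariant under all orthogonal maps fixing $n$. By rotation and homogeneity, their impedance is determined by its value $Z$ at $\xi=(1,0,0)$.

Reflection in $x_2$ gives $Z_{12}=Z_{23}=0$. Reflection in $x_1$, together with (3), shows that $Z_{13}$ is purely imaginary. So $Z$ has only four real parameters. By invariance of domain, a continuous map from a nonempty open subset of $\mathbb R^5$ to $\mathbb R^4$ is not injective. Finally, $\Lambda_C$ is the Fourier multiplier with symbol $Z^n_C$. ∎

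This configuration satisfies (G). So the alternatives in Theorem 1 cannot be omitted, and the number two in Theorem 2(a) is optimal. The example is unbounded; we make no claim of non-uniqueness in a bounded body.

### 6.3. Two consequences

**Corollary 9 (unknown polyhedral partitions).** *Let $\Omega$ be a bounded connected polyhedral Lipschitz domain, and let $\Sigma\ne\emptyset$. Let $C,\tilde C$ be $\mathcal T^+$-valued fields, each locally constant outside its own finite union of planes. If the values of $C$ lie in $\mathcal G$ and $\Lambda_C=\Lambda_{\tilde C}$, then $C=\tilde C$ almost everywhere.*

*Proof.* Cut $\Omega$ by all these planes and by the planes of its faces. This gives finitely many convex cells on which both fields are constant. Removing finitely many lines does not disconnect $\Omega$. So the cells can be ordered, starting from one adjacent to $\Sigma$, in such a way that each has an entrance. Apply Theorem 1(c), with $\mathcal K$ the set of values of $C$. ∎

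The next reduction follows a general principle of Alberti and Santacesaria [1]. A Hölder version is in [9].

**Corollary 10 (finitely many measurements).** *Fix the geometry and the data in Theorem 1, and let $(f_p)$ be dense in the unit ball of $\mathcal V$. There is an integer $m$ such that all pairs covered by Theorem 1 satisfy*
$$\max_j|C_j-\tilde C_j|\le2K\max_{p,q\le m}\big|(\Lambda_C-\Lambda_{\tilde C})(f_p,f_q)\big|.$$

*Proof.* The map $C\mapsto\Lambda_C$ is $C^1$ in norm, since operator inversion is smooth. The set $\mathcal T_\kappa^N$ is compact and convex. So the quotients
$$B=\frac{\Lambda_C-\Lambda_{\tilde C}}{\max_j|C_j-\tilde C_j|}$$
lie in a compact set of bilinear forms. On this set, $\max_{p,q\le m}|B(f_p,f_q)|$ increases uniformly to $\|B\|$, by Dini's theorem. Theorem 1 gives $\|B\|\ge1/K$ for the pairs in question, and the claim follows. ∎
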